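\documentclass{amsart}

\usepackage[vmargin=3cm, hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\sd}{\rtimes}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\Pois}{\mathrm{Pois}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}

\title[Formality of the framed discs operads]{Formality of the framed little discs operads in all dimensions and characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine, for every $k\geq 2$ and every field, whether the operad of framed little $k$-discs is formal. If $k$ is even and the characteristic is zero, it is formal as a cyclic operad. In all other cases it is not formal even as a planar operad. The positive result is deduced from the known non-cyclic formality by a transfer, which exists because an even sphere has non-zero Euler characteristic. The negative result is reduced to dimensions one and two by localizing at a circle of rotations. We also show that the unframed little 2-discs operad is not formal as a planar operad in any positive characteristic.
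\end{abstract}

\maketitle

\section{Introduction}

Let $D_k$ be the \emph{little $k$-discs operad}. The rotation group acts on it, and the semidirect product $fD_k=D_k\sd SO(k)$ is the \emph{framed little $k$-discs operad} \cite{SW}. Budney \cite{Budney} showed that $fD_k$ is equivalent to a cyclic operad of conformal balls in $S^k$. Using his model, we can regard the chains $C_*(fD_k;\K)$ over a field $\K$ as a cyclic operad, as an ordinary operad, or as a \emph{planar} (non-symmetric) operad. In each setting, \emph{formal} means connected to the homology by a zigzag of quasi-isomorphisms. Our operads have an identity and, unless we say otherwise, no operations of arity zero.

Giansiracusa and Salvatore \cite{GS}, and independently \v{S}evera \cite{Severa}, proved that $fD_2$ is formal over $\R$. In \cite{GS} it is asked whether the operads $fD_k$ are formal for higher $k$, preferably as cyclic operads. Khoroshkin and Willwacher answered the non-cyclic question over $\R$. They showed that formality fails for odd $k\geq3$, and they proved the following.

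\begin{Thm}[\cite{KW}; for $k=2$, \cite{GS,Severa}]\label{KW}
For even $k$, the operad $fD_k$ is Hopf formal over $\R$: its homotopy cooperad of differential forms is quasi-isomorphic to its cohomology, compatibly with the products.
\end{Thm}

(The precise meaning is recalled in Section \ref{trees}.) Our main result settles the question for all three structures, all dimensions and all fields.

\begin{Thm}\label{main}
Let $k\geq2$ and let $\K$ be a field. The following are equivalent:
\begin{enumerate}
\item $C_*(fD_k;\K)$ is formal as a cyclic operad;
\item $C_*(fD_k;\K)$ is formal as an operad;
\item $C_*(fD_k;\K)$ is formal as a planar operad;
\item $k$ is even and $\K$ has characteristic zero.
\end{enumerate}
\end{Thm}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. We obtain $(4)\Rightarrow(1)$ from a stronger statement, which keeps track of cup products.

\begin{Thm}\label{hopf}
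For even $k$, the cyclic operad $fD_k$ is Hopf formal over $\Q$.
\end{Thm}

The proof of $(3)\Rightarrow(4)$ also gives a result about unframed discs.

\begin{Thm}\label{unframed}
If $\K$ has positive characteristic, then $C_*(D_2;\K)$ is not formal as a planar operad.
\end{Thm}

To our knowledge, cyclic formality was previously known only for $k=2$. The first argument \cite{GS2} has a gap, as explained in \cite{Merkulov}, and proofs were given by Campos, Idrissi and Willwacher \cite{CIW} and by Merkulov \cite{Merkulov}. Boavida de Brito, Cirici and Horel \cite{BCH} proved rational formality of the Borel construction $(D_k)_{hSO(k)}$ for all $k\geq3$. That is a non-cyclic statement about a different object, and it does not conflict with Theorem \ref{main}.

On the negative side, Moriya \cite{Moriya} proved planar non-formality of $fD_k$ for odd $k\geq5$ in characteristic zero. In positive characteristic, symmetric formality fails simply because the symmetric groups act freely (compare \cite{CH}), but this says nothing about planar formality. Salvatore \cite{planar} proved Theorem \ref{unframed} in characteristic two and asked what happens in odd characteristic. He also observed that a theorem of Goodwillie implies planar non-formality of the \emph{map} $D_1\to D_2$ in positive characteristic; see the introduction of \cite{Moriya2}. We use the same theorem, together with a rigidity argument that passes from the map to the operad itself. We do not decide planar formality of the unframed $D_k$ for $k\geq3$ in positive characteristic.

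\subsection{Outline of the proof}

A cyclic operad gives a diagram of spaces $P(T)$ indexed by unrooted trees. For conformal balls, a point of $P(T)$ is a sphere cut into pieces according to $T$. Let $Y(T)$ be the space of such spheres with a marked point in one of the pieces. The marked point can serve as a root, so $Y$ is built from the non-cyclic operad and is formal by Theorem \ref{KW}. Integration against the Euler form gives a transfer for $Y\to P$ of degree $\chi(S^k)=2$, and formality passes along transfers. This occupies Sections \ref{trees}--\ref{chains}.

For the converse, write $\R^k=\R^j\oplus\mathbb C^m$ with $j=1$ or $2$. The circle of scalars of $\mathbb C^m$ lies in arity one of $fD_k$, so it can be used to twist the differential of the planar chain operad. In Section \ref{twist} we show that the twisted operad localizes near $\R^j$, and that it is formal if $fD_k$ is. For $j=1$ this contradicts a count of generators in arity five (Section \ref{odd}). For $j=2$ and positive characteristic it forces the collapse of a spectral sequence which cannot collapse (Section \ref{even}).

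\section{Conformal balls as a diagram over trees}\label{trees}

Let $G$ be the group of orientation preserving M\"obius transformations of $S^k=\R^k\cup\{\infty\}$, and let $D$ be the closed unit disc. Let $J\in G$ be the inversion in $\partial D$ composed with a linear reflection. Then $J^2=1$, and $J$ normalizes $SO(k)$.

For a finite set $I$ with $|I|\geq2$, Budney's space $CB((I))$ consists of the families $(f_i)\in G^I$ for which the balls $f_i(D)$ have disjoint interiors, modulo left multiplication by $G$. To compose $f$ and $f'$ along indices $a$ and $b$, choose representatives with $f_a=f'_bJ$ and discard these two entries. The identity is $(1,J)$. Normalizing the output to $f_0=J$ exhibits $fD_k$ as a weakly equivalent suboperad of $CB$.

We use the cyclic suboperad $P\subset CB$ in which the closed balls are disjoint if $|I|\geq3$, and $f_b\in f_aJ\cdot SO(k)$ if $I=\{a,b\}$. Put $F_k=P\cap fD_k$. These are operads of smooth manifolds, equal to $SO(k)$ in arity one. Shrinking the balls shows that $P\subset CB$ and $F_k\subset fD_k$ are weak equivalences.

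Our trees are finite, and their vertices have valence at least two. A \emph{leg} is an oriented edge which does not point to a vertex. We allow the trivial tree, which has one edge, two legs and no vertices. A morphism $T\to T'$ consists of a subtree of $T$, together with an identification of it with the result of substituting a tree into each vertex of $T'$. The trivial tree may be substituted into a bivalent vertex. Call this category $\cT$. If $I_v$ is the set of oriented edges leaving $v$, then
\[
P(T)=\prod_v P((I_v))
\]
is a functor on $\cT$, by projections, compositions and insertion of identities.

A morphism $T\to T'$ sends each leg of $T$ to the leg of $T'$ that points towards it. A \emph{rooted tree} is a tree with a chosen leg, and morphisms of rooted trees preserve this choice. The restriction of $P(-)$ to rooted trees depends only on the underlying operad.

\begin{defi}
A diagram of commutative DG-algebras is \emph{formal} if a zigzag of natural quasi-isomorphisms connects it to its cohomology. A cyclic operad $P$ is \emph{Hopf formal} if the diagram of Sullivan forms $A_{PL}(P(-))$ on $\cT^{op}$ is formal. An operad is \emph{Hopf formal} if the corresponding diagram on rooted trees is formal.
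\end{defi}

This is the form in which we use Theorem \ref{KW}. In \cite{KW} the diagrams are indexed by the whole algebraic theory of operads, and we restrict them to rooted trees; see also \cite[Section 5]{Fresse}. For diagrams of manifolds we may replace $A_{PL}\otimes\R$ by the naturally quasi-isomorphic de Rham algebra $\Omega^*$.

\section{Transfers and formality of diagrams}

In this section a \emph{diagram} is a functor from a fixed small category to non-negatively graded commutative DG-algebras over $\Q$. We use the projective model structure, whose trivial fibrations are the surjective quasi-isomorphisms. For a single algebra the next proposition is due to Milivojevi\'c, Stelzig and Zoller \cite{MSZ}, and Emprin \cite{Emprin} has general operadic versions. We give a direct proof, based on an infinitesimal form of Sullivan's criterion of lifting grading automorphisms.

\begin{prop}\label{domination}
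Let $f:A\to B$ and $g:A\to A'$ be morphisms of diagrams, with $g$ a quasi-isomorphism. Suppose that there is a natural map of DG $A$-modules $\tau:B\to A'$ with $\tau(1)=1$. If $B$ is formal, then so is $A$.
\end{prop}

\begin{proof}
An \emph{Euler derivation} of a morphism $\phi:M\to X$ is a natural chain map $\delta:M\to X$ which satisfies $\delta(ab)=\delta(a)\phi(b)+\phi(a)\delta(b)$ and induces $n\phi_*$ on $H^n$. Let $M$ be cofibrant and let $q:X\to X'$ be a quasi-isomorphism. We claim that
\begin{equation}\label{euler}
\phi\text{ has an Euler derivation}\iff q\phi\text{ has an Euler derivation}.
\end{equation}
One direction is composition with $q$. For the other, put
\[
X''=\{(x,\gamma)\in X\times X'[t,dt] : \gamma|_{t=0}=q(x)\}.
\]
The projection $X''\to X$ and the evaluation $X''\to X'$ at $t=1$ are surjective quasi-isomorphisms, and $(\phi,q\phi)$ makes $X''$ an $M$-module. A derivation $M\to X'$ is a section of the square-zero extension $M\ltimes X'$. It lifts to $M\ltimes X''$, and projecting to $X$ proves \eqref{euler}.

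Now consider the property that every morphism from a cofibrant diagram to $X$ has an Euler derivation. By \eqref{euler} it passes from $X'$ to $X$, and from $X$ to $X''$. It passes from $X''$ to $X'$ by lifting. So it is invariant under quasi-isomorphisms. It holds when the differential is zero, and hence it holds for $B$.

Choose a cofibrant replacement $\phi:M\to A$ and an Euler derivation $\delta$ of $f\phi$. Since $\tau$ is $A$-linear and $\tau f=g$, the map $\tau\delta$ is an Euler derivation of $g\phi$. By \eqref{euler}, the identity of $M$ has an Euler derivation $\theta$. Form the weight graded diagram
\[
N=\bigoplus_{w\geq0}N_w,\qquad N_w=\bigl(M[t,dt],\ d+dt\,(w-\theta)\bigr),
\]
with the product $N_w\otimes N_{w'}\to N_{w+w'}$ taken from $M[t,dt]$. The complex $N_w$ is the homotopy fibre of $\partial_t+w-\theta$ acting on $M[t]$. On $H^n(M)[t]$ this operator is $\partial_t+w-n$. It is bijective for $n\neq w$, and surjective with kernel $H^w(M)$ for $n=w$. Hence $N_w$ has cohomology only in degree $w$, and setting $t=dt=0$ gives a quasi-isomorphism $N\to M$. Let $N'_w\subset N_w$ be spanned by the elements of degree less than $w$ and the cocycles of degree $w$. Then
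\[
A\longleftarrow M\longleftarrow N\longleftarrow\bigoplus_w N'_w\longrightarrow\bigoplus_w H^w(N_w)\cong H^*(A)
\]
is a zigzag of quasi-isomorphisms of diagrams.
\end{proof}

\section{Marked points and integration against the Euler form}

In this section $k$ is even. A point $x\in P(T)$ is represented by elements $f_\alpha\in G$, one for each oriented edge, such that reversing $\alpha$ replaces $f_\alpha$ by $f_\alpha J$. This family is unique up to $G$, so there is an associated bundle $E(T)\to P(T)$ of oriented conformal $k$-spheres. Each edge determines a hypersurface of $E(T)$ with fibre $f_\alpha(\partial D)$, which we call a \emph{neck}. Any two necks are equal or disjoint.

Let $\Pi(T)$ consist of the legs of $T$ and the vertices of valence at least three. The necks cut the fibre over $x$ into compact pieces indexed by $\Pi(T)$. The piece of a leg $\ell$ is $f_\ell(D)$, and the piece of a vertex $v$ is the complement of the interiors of the $f_\alpha(D)$ with $\alpha\in I_v$. The pieces of index $c$ form a smooth bundle $Y_c(T)\to P(T)$, and we put
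\[
Y(T)=\coprod_{c\in\Pi(T)}Y_c(T).
\]

A morphism $\phi:T\to T'$ induces a map $\Pi(T)\to\Pi(T')$. A vertex in the chosen subtree goes to the vertex of $T'$ into which it was substituted. Every other element goes to the leg pointing towards it. Moreover $E(T)$ is the pullback of $E(T')$, necks pull back to necks, and the piece of index $c'$ is the union of the pieces with $\phi(c)=c'$. In particular $Y$ is a functor on $\cT$ with a natural projection to $P$.

\begin{lem}\label{Yformal}
The diagram $\Omega^*(Y)$ is formal.
\end{lem}

\begin{proof}
Define $\overline Y$ by replacing each disc bundle $Y_\ell(T)$, for $\ell$ a leg, with its base $P(T)$. Legs map to legs, so $\overline Y$ is a functor and $Y\to\overline Y$ is a natural homotopy equivalence.

For a vertex $v\in\Pi(T)$, let $T^v$ be $T$ with a new leg at $v$. Put $Z_v(T)=P(T^v)/SO(k)$, where $SO(k)$ reparametrizes the new ball. For a leg put $Z_\ell(T)=P(T)$. Replacing the new ball $f$ by its centre $f(0)$ defines a natural map $Z=\coprod_c Z_c\to\overline Y$.

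This map is a weak equivalence. Indeed, $Z_v(T)$ is an open subset of a bundle over the interior of $Y_v(T)$ with contractible fibre
\[
\{f\in G: f(0)=y\}/SO(k)\cong\R_{>0}\times\R^k.
\]
Precomposition with the dilations by $\lambda\in(0,1]$ preserves this subset, and moves any compact set into it when $\lambda$ is small.

It remains to treat $Z$. Let $T^{v,q}$ be obtained by inserting $q$ bivalent vertices on the new leg of $T^v$, and take that leg as the root. This gives a simplicial rooted tree $T^{v,\bullet}$, and $P(T^{v,\bullet})$ is the \v{C}ech nerve of the principal bundle $P(T^v)\to Z_v(T)$. The bundle is trivial: normalize the new ball to $J$, and take the rotation part of the derivative at $0$ of another ball at $v$. For a leg, let $T^{\ell,\bullet}$ be the constant simplicial rooted tree $(T,\ell)$. In both cases $P(T^{c,\bullet})\to Z_c(T)$ has an extra degeneracy.

A morphism $\phi:T\to T'$ induces morphisms of simplicial rooted trees $T^{c,\bullet}\to (T')^{\phi(c),\bullet}$. So any diagram $A$ on rooted trees gives a diagram on $\cT^{op}$,
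\[
A^\sharp(T)=\prod_{c\in\Pi(T)}\Tot A(T^{c,\bullet}),
\]
where $\Tot$ is the Thom--Whitney totalization of a cosimplicial commutative DG-algebra. This construction preserves quasi-isomorphisms. By the extra degeneracies, the natural maps $\Omega^*(Z)\to\Omega^*(P)^\sharp$ and $H^*(Z)\to H^*(P)^\sharp$ are quasi-isomorphisms. Their targets are quasi-isomorphic by Theorem \ref{KW}.
\end{proof}

The oriented conformal frames along the fibres of $E(T)$, taken up to scale, form a principal $SO(k)$-bundle. Let $V$ be the associated Euclidean vector bundle. Along each neck it contains a distinguished line, the normal direction.

\begin{defi}
A \emph{probe} of $P(T)$ is a pair $(x,\nabla)$, where $x:U\to P(T)$ is a smooth map from an open subset of a Euclidean space, and $\nabla$ is a metric connection on the pullback of $V$ to $x^*E(T)$ whose restriction to each neck preserves the normal line. Let $A'(T)$ be the commutative DG-algebra of rules which assign to each probe a form on $U$, compatibly with pullback along smooth maps $U'\to U$.
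\end{defi}

A morphism $T\to T'$ takes probes to probes, since it can only forget necks. So $A'$ is a diagram on $\cT^{op}$, and $\omega\mapsto x^*\omega$ defines a morphism $g:\Omega^*(P)\to A'$.

\begin{lem}\label{transfer}
The morphism $g$ is a quasi-isomorphism, and there is a natural map of DG $\Omega^*(P)$-modules $\tau:\Omega^*(Y)\to A'$ with $\tau(1)=1$.
\end{lem}

\begin{proof}
The condition on $\nabla$ is affine and can be met locally. For fixed $T$, a partition of unity therefore gives a connection $\nabla_0$ over all of $E(T)$ which satisfies it. Evaluation on the probes $(x,x^*\nabla_0)$ is a left inverse to $g$. Given $\omega\in A'(T)$ and a probe $(x,\nabla)$, evaluate $\omega$ on the probe over $U\times\R$ with connection $(1-t)x^*\nabla_0+t\nabla$, and integrate over $0\leq t\leq1$. This chain homotopy shows that the left inverse is a homotopy inverse.

Let $e(\nabla)$ be the Chern--Weil Euler form, a closed $k$-form on $x^*E(T)$. Its restriction to a neck is zero, because there the curvature takes values in $\mathfrak{so}(k-1)$. For $\beta=(\beta_c)\in\Omega^*(Y(T))$ define
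\[
\tau(\beta)(x,\nabla)=\frac12\sum_{c\in\Pi(T)}\ \int_{x^*Y_c(T)/U}x^*\beta_c\wedge e(\nabla),
\]
using integration along the fibre. The boundary of each piece consists of necks, so the boundary terms in Stokes' formula vanish and $\tau$ is a chain map. It is $\Omega^*(P)$-linear by the projection formula. It is natural because a piece for $T'$ is the union of the corresponding pieces for $T$, and these overlap only along necks. Finally $\tau(1)=\frac12\chi(S^k)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
Regard real algebras as algebras over $\Q$. By Lemmas \ref{Yformal} and \ref{transfer} and Proposition \ref{domination}, the diagram $\Omega^*(P)$ is formal, and hence so is $A_{PL}(P)\otimes\R$. A $\Q$-linear map $\R\to\Q$ fixing $1$ gives a module retraction $A_{PL}(P)\otimes\R\to A_{PL}(P)$. A second application of Proposition \ref{domination} shows that $A_{PL}(P)$ is formal.
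\end{proof}

\section{From diagrams of forms to cyclic chain operads}\label{chains}

Forms are a cooperad only up to homotopy. To get a strict zigzag of chain operads we use a variant of the Boardman--Vogt construction (compare \cite{BM}). From now on $C_*$ denotes normalized singular chains.

\begin{prop}\label{positive}
For even $k$, the cyclic operad $C_*(P;\Q)$ is formal.
\end{prop}

\begin{proof}
Consider pairs $(T,C)$, where $T$ is a non-trivial tree with legs labelled by $I$ and $C$ is a set of internal edges. Cutting along $C$ produces trees $T_1,\dots,T_r$. For a diagram $A$ on $\cT^{op}$ put
\[
W(A)((I))=\bigoplus_{(T,C)}\bigl(A(T_1)\otimes\dots\otimes A(T_r)\bigr)^\vee\otimes\det(T,C).
\]
The sum is over isomorphism classes, and $\det(T,C)$ is the top exterior power of the span of the uncut internal edges, each of homological degree one.

An uncut edge of $T_i$ can be contracted, using the dual of $A(T_i/e)\to A(T_i)$. It can also be cut, using the dual of the product of restrictions $A(T_i')\otimes A(T_i'')\to A(T_i)$. These operations commute for distinct edges. The differential is the internal one plus the signed sum, over uncut edges, of cutting minus contracting. Grafting along a cut edge makes $W(A)$ a cyclic DG-operad without identity. Filtering by the number of uncut edges shows that $W$ preserves quasi-isomorphisms.

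For a cyclic DG-operad $O$ define $W(O)$ in the same way, with $\bigotimes_vO((I_v))$ in place of the dual above. Contraction is now composition, and cutting is the identity map. There is a morphism $W(O)\to O$ which composes when all edges are cut and is zero otherwise. It is a quasi-isomorphism: after filtering by the number of vertices, each tree with an internal edge contributes an acyclic complex.

The Eilenberg--Zilber map followed by integration gives $W(C_*P)\to W(A_{PL}P)$. It commutes with cutting by Fubini's theorem, and it is a quasi-isomorphism on each summand by the de Rham and K\"unneth theorems. Theorem \ref{hopf} now yields a zigzag
\[
C_*P\longleftarrow W(C_*P)\longrightarrow W(A_{PL}P)\simeq W(H^*P)=W(H_*P)\longrightarrow H_*P
\]
of non-negatively graded cyclic operads without identity.

To restore identities, define $O^\flat$ by changing $O((I))$ only for $|I|=2$: keep the elements of degree at least two and the cycles of degree one, and adjoin an identity in degree zero. Since there are no operations of arity zero, this is a functor to cyclic operads with identity, and it preserves quasi-isomorphisms. As $SO(k)$ is connected, $O^\flat\to O$ is a quasi-isomorphism for $O=C_*P$ and $O=H_*P$. Apply this functor to the zigzag.
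\end{proof}

\section{Twisting by a circle of rotations}\label{twist}

From now on $\K$ is any field. Planar operads in unbounded complexes form a model category whose fibrations are the surjections \cite{Muro}.

Let $u$ have homological degree $-2$. For a planar DG-operad $O$ we form $O[[u]]$ degreewise, and put $O((u))=O[[u]][u^{-1}]$. A \emph{twisting element} is an element $\xi\in uO(1)[[u]]$ of degree $-1$ with $d\xi+\xi\circ\xi=0$. We write $O_\xi$ for the operad $O[[u]]$ with differential $d+[\xi,-]$, where
\[
[\xi,x]=\xi\circ x-(-1)^{|x|}\sum_i x\circ_i\xi.
\]
By $u$-adic completeness, a quasi-isomorphism remains one after twisting. Twisting elements lift along surjective quasi-isomorphisms, one power of $u$ at a time, since each obstruction is a cycle in the acyclic kernel.

Let $k\geq3$ and write $\R^k=\R^j\oplus\mathbb C^m$ with $j\in\{1,2\}$. Let $S^1\subset SO(k)=F_k(1)$ act by scalars on $\mathbb C^m$, and let $\Delta$ be the singular simplex $t\mapsto e^{2\pi it}$. Since $S^1$ is commutative, $\Delta\circ\Delta=0$. Thus $u\Delta$ is a twisting element.

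Let $Q\subset F_k$ be the suboperad fixed under conjugation by $-1\in S^1$. Its discs have centres in $\R^j$ and frames in $S(O(j)\times O(2m))$. Define
\[
B=C_*(Q)_{u\Delta}[u^{-1}].
\]
The next lemma is a version of the localization theorem. Localization is also used to lower the dimension in \cite{KW}.

\begin{lem}\label{localization}
The inclusion $B\to C_*(F_k)_{u\Delta}[u^{-1}]$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The torus $\mathbb T=(S^1)^{n+1}$ acts on $F_k(n)$ by $x\mapsto z_0\circ x\circ(z_1,\dots,z_n)$. The operator $[\Delta,-]$ is the action of the cycle $a=\Delta_0-\Delta_1-\dots-\Delta_n\in C_1(\mathbb T)$. This cycle is homologous to the conjugation circle $\{(z,z^{-1},\dots,z^{-1})\}$. That circle acts freely outside $Q(n)$, because the fixed subspace of every $z\neq1$ is $\R^j$.

By \cite{Illman}, $(F_k(n),Q(n))$ is a finite-dimensional $\mathbb T$-CW pair. If $\mathbb T/\Gamma$ is an orbit outside $Q(n)$, then the conjugation circle embeds as a subgroup of the torus $\mathbb T/\Gamma$. Its class in $H_1(\mathbb T/\Gamma;\K)$ is therefore non-zero, and multiplication by it on the exterior algebra $H_*(\mathbb T/\Gamma;\K)$ has kernel equal to its image. So if $X$ is the relative chain complex of two consecutive skeleta of the pair, then $a$ has kernel equal to its image on $H_*(X)$.

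It follows that $(X((u)),d+ua)$ is acyclic. Indeed, a cycle with lowest term $u^ix$ has $x=ay+dw$ for some cycle $y$. Subtracting the boundary of $u^{i-1}y+u^iw$ raises the order in $u$, and the iteration converges. Induction over the finitely many skeleta finishes the proof.
\end{proof}

Let $F'_j$ be the analogue of $F_j$ with frames in $O(j)$. Intersecting with $\R^j$ is a morphism $Q\to F'_j$. It sends $\Delta$ to a degenerate simplex, and so it induces $\pi:B\to C_*(F_j')((u))$.

\begin{lem}\label{section}
Let $M\to C_*(F_j)$ be a quasi-isomorphism from a cofibrant planar operad. There is a morphism $\iota:M\to C_*(Q)_{u\Delta}$ such that $\pi\iota$ is the composite $M\to C_*(F_j)\subset C_*(F_j')((u))$. Modulo $u$ it induces the same map in homology as the inclusion $F_j\subset Q$.
\end{lem}

\begin{proof}
The suboperad of $Q$ with frames in $SO(j)\times S^1$ is a product $F_j\times L$, where $L(n)=(S^1)^n$. The DG-bialgebra $C_*(S^1)$ defines a planar operad $N(n)=C_*(S^1)^{\otimes n}$, in which $\circ_i$ applies the iterated coproduct to the $i$-th factor and then multiplies. The Alexander--Whitney map respects Pontryagin products, so it is a surjective quasi-isomorphism of planar operads $C_*(L)\to N$.

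The element $\Delta$ is primitive, so $[\Delta,1^{\otimes n}]=0$ in $N$. Hence $x\mapsto x\otimes1^{\otimes n}$ is a morphism $C_*(F_j)\to(C_*(F_j)\otimes N)_{u\Delta}$. Restrict it to $M$, lift it to $(C_*(F_j)\otimes C_*(L))_{u\Delta}$, and apply the Eilenberg--Zilber map to obtain $\iota$. The claim about $\pi\iota$ holds because the augmentation of $C_*(L(n))$ factors through $N(n)$. The last claim is clear from the construction.
\end{proof}

\begin{prop}\label{Bformal}
Let $H=H_*(fD_k;\K)$. If $C_*(fD_k;\K)$ is formal as a planar operad, then a zigzag of $\K[u^{\pm1}]$-linear quasi-isomorphisms of planar operads connects $B$ to $H[u^{\pm1}]$ with zero differential.
\end{prop}

\begin{proof}
Choose quasi-isomorphisms $C_*(F_k)\leftarrow O\to H$, the first of them surjective. Lift $u\Delta$ to $O$, and let $\xi$ be the image of the lift in $H(1)[u]$. By Lemma \ref{localization} it suffices to show that $\partial=[\xi,-]$ vanishes on $H[u]$.

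Although the zigzag is only planar, the formula for $\partial$ shows that it is a derivation of the \emph{symmetric} operad $H[u]$. It vanishes in arity one, because the Pontryagin ring $H(1)=H_*(SO(k);\K)$ is an exterior algebra over every field. Lemma \ref{section} provides a twisted cycle of degree zero and arity two whose constant term represents a point. Transporting it along the zigzag gives $\nu\in H(2)[u]$ with $\partial\nu=0$, whose constant term is a non-zero multiple of the commutative product.

Suppose that $k$ is even or that $\K$ has characteristic two. Then $H_*(SO(k))\to H_*(S^{k-1})$ is onto. So the bracket lies in the symmetric suboperad generated by $H(1)$ and the product, which is therefore all of $H$. By the graded Nakayama lemma, $H(1)$ and $\nu$ generate $H[u]$ over $\K[u]$. Hence $\partial=0$.

In the remaining case $H(1)$ is generated in odd degrees, while $H_*(D_k)$ lies in even degrees, so the action is trivial. Then $H$ is the aritywise tensor product $H_*(D_k)\otimes H'$, with $H'(n)=H(1)^{\otimes n}$, and $\partial=1\otimes[\xi,-]$. The quotient $H'$ of $H$ is generated by $H(1)$ and the product, so the previous argument applies to it.
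\end{proof}

\section{Counting generators in odd dimensions}\label{odd}

For odd $k\geq3$, the operad $H_*(D_k)$ is, up to grading, the Poisson operad $\Pois$. An element of a planar operad is \emph{decomposable} if it is a sum of composites $x\circ_iy$ with $x$ and $y$ of arity at least two.

\begin{lem}\label{seven}
Over any field, the decomposable elements have codimension at least $7$ in $\Pois(5)$.
\end{lem}

\begin{proof}
The operad is defined over $\mathbb Z$, and $\Pois(5)$ is free of rank $120$. So it suffices to show that the decomposables have dimension at most $113$ over $\Q$. In arities at most four, $\Pois$ is generated as a planar operad by the product $\mu$, the bracket, and
\[
v=[x_1,x_3][x_2,x_4],\qquad l=[[x_1,x_3],[x_2,x_4]].
\]
This is shown over $\mathbb F_2$ in \cite[Section 3]{planar}, and it follows over $\Q$. Hence the decomposables in arity five are spanned by the composites of four binary operations, together with the $2\cdot2\cdot6=24$ composites of $v$ or $l$ with the product or the bracket.

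By the Poincar\'e--Birkhoff--Witt theorem, $\Pois$ is an associated graded of the operad $\{\Q[\Sigma_n]\}$. So the first family spans a space no larger than the corresponding space in $\Q[\Sigma_5]$, which has the $90$ separable permutations as a basis. Since $v$ is a derivation in each variable, the second family satisfies the relation
\[
\mu\circ_2v-v\circ_1\mu+v\circ_2\mu-v\circ_3\mu+v\circ_4\mu-\mu\circ_1v=0.
\]
The dimension is thus at most $90+23=113$.
\end{proof}

\begin{prop}\label{oddcase}
For odd $k\geq3$ and any field $\K$, the planar operad $C_*(fD_k;\K)$ is not formal.
\end{prop}

\begin{proof}
Here $j=1$, so $H_*(F_1(n))=\K[\Sigma_n]$ and $Q(n)=F_1(n)\times Q(1)^n$. For $\sigma\in\Sigma_n$, let $z_\sigma$ be the image under $\iota$ of a cycle representing $\sigma$. Put $U=C_*(Q(1))_{u\Delta}$. Composition with the $z_\sigma$ is a chain map
\[
\bigoplus_{\sigma\in\Sigma_n}U^{\otimes n}\longrightarrow C_*(Q(n))_{u\Delta},
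\]
where the tensor power is over $\K[u]$. It is a quasi-isomorphism modulo $u$. By the perturbation lemma, both sides are homotopy equivalent to finitely generated free graded $\K[u]$-modules with a differential. So the map is a quasi-isomorphism by Nakayama's lemma. Now invert $u$ and use the K\"unneth theorem over the graded field $\K[u^{\pm1}]$. We find that the classes $[z_\sigma]$ generate $H_*(B(n))$ as a right module over $H_*(B(1))^{\otimes n}$.

Suppose that $C_*(fD_k;\K)$ is formal as a planar operad. Proposition \ref{Bformal} identifies $H_*(B)$ with $H[u^{\pm1}]$. Forgetting the frames gives a surjection $H(5)\to\Pois(5)$. It preserves decomposables, and it turns the right action of $H(1)^{\otimes5}$ into the action through the augmentation. So the images of the $[z_\sigma]$ span $\Pois(5)[u^{\pm1}]$.

But $\sigma\mapsto[z_\sigma]$ is a morphism of planar operads, and the only permutations of five letters which are not composites are
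\[
24153,\quad25314,\quad31524,\quad35142,\quad41352,\quad42513.
\]
The decomposables therefore have codimension at most $6$, contrary to Lemma \ref{seven}.
\end{proof}

\section{Hochschild complexes in positive characteristic}\label{even}

For a planar DG-operad $O$ let $\g(O)=\prod_{n\geq1}O(n)$, where an element of arity $n$ and homological degree $t$ has degree $n-1-t$. This carries Gerstenhaber's pre-Lie product. A \emph{Maurer--Cartan element} is an element $\mu=(\mu_n)$ of degree one with $d\mu+\mu\circ\mu=0$. We call it a \emph{multiplication} if $\mu_1=0$; multiplications are the same as morphisms $A_\infty\to O$.

The Hochschild complex $\g(O,\mu)$ is $\g(O)$ with differential $d+[\mu,-]$. For a multiplication, filtering by arity gives a spectral sequence
\[
E^1_{n,t}(O)=H_t(O(n)),\qquad d^s:E^s_{n,t}\to E^s_{n+s,\,t+s-1}.
\]
In our examples each $E^1_{n,t}$ is finite-dimensional, so the spectral sequence converges to the cohomology of $\g(O,\mu)$ by the Mittag-Leffler condition.

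Elements of $\g(O)$ can be viewed as natural coderivations of the tensor coalgebra on a suspended $O$-algebra. An element $f$ of degree zero with $f_1$ invertible likewise defines a coalgebra automorphism. Conjugation by $f$ acts on Maurer--Cartan elements and gives filtered isomorphisms between their Hochschild complexes. No denominators are involved.

\begin{prop}\label{collapse}
Let $M$ be a cofibrant planar DG-operad with a multiplication $\mu$. Let $\phi:M\to O$ be a morphism which factors through a formal planar operad, and give $O$ the multiplication $\phi\mu$. Suppose that
\begin{enumerate}
\item $H^1(\g(O,\phi\mu))=0$ and $E^2_{1,0}(O)=0$;
\item $\phi_*:E^s(M)\to E^s(O)$ is injective for all $s\geq2$.
\end{enumerate}
Then $E^2(M)=E^\infty(M)$.
\end{prop}

\begin{proof}
Let $X$ be the formal operad through which $\phi$ factors. Give $H_t(X)$ weight $t$, and choose a weight graded cofibrant resolution $M'$ of $H_*(X)$. By formality there is a quasi-isomorphism $M'\to X$, which we make surjective by freely adjoining acyclic pairs of generators. Then $\phi$ factors through $M'$.

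Fix $s\geq2$, and put $R=\K[\epsilon]/(\epsilon^s)$ and $\lambda=1+\epsilon$. Multiplication by $\lambda^w$ in weight $w$ is an automorphism of $M'\otimes R$. Inserting it in the factorization gives a morphism $\psi:M\to O\otimes R$. It equals $\phi$ modulo $\epsilon$, and it induces $\lambda^t\phi_*$ on $H_t$.

We claim that $\psi\mu$ is conjugate to $\phi\mu$ by some $f$ which is the identity modulo $\epsilon$. Suppose that a conjugate of $\psi\mu$ agrees with $\phi\mu$ modulo $\epsilon^i$, where $i\geq1$. The coefficient of $\epsilon^i$ in the difference is a cocycle of degree one in $\g(O,\phi\mu)$, and hence the coboundary of some $h$. Conjugating by $\mathrm{id}\pm\epsilon^ih$ gives agreement modulo $\epsilon^{i+1}$. This proves the claim.

Both $\psi\mu$ and $\phi\mu$ vanish in arity one, so $f_1$ is a cycle. On $E^1$, conjugation by $f$ is conjugation by $\gamma=[f_1]$, and it fixes $\psi_*[\mu_2]=\phi_*[\mu_2]$. If $\gamma\neq\mathrm{id}$, then the lowest non-zero coefficient of $\gamma-\mathrm{id}$ is a $d^1$-cycle, contrary to $E^2_{1,0}(O)=0$. So $\gamma=\mathrm{id}$.

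We have obtained a filtered chain map $\g(M,\mu)\to\g(O,\phi\mu)\otimes R$ which induces $\lambda^t\phi_*$ on $E^1_{n,t}$, and hence on $E^s_{n,t}$. It commutes with $d^s$, so
\[
(\lambda^{s-1}-1)\,\phi_*(d^sx)=0\quad\text{in }E^s(O)\otimes R
\]
for all $x\in E^s_{n,t}(M)$. The coefficient of $\epsilon^{s-1}$ gives $\phi_*(d^sx)=0$, and so $d^sx=0$.
\end{proof}

Assume from now on that $\K$ has characteristic $p>0$. This hypothesis enters only through the following result.

\begin{Thm}[Goodwillie \cite{Goodwillie}]\label{goodwillie}
Let $X^\bullet$ be a cosimplicial space with each $H_t(X^n;\K)$ finite-dimensional. In the homology spectral sequence with $E^1_{n,t}=H_t(X^n;\K)$, one has $E^\infty_{n,t}=0$ for $t<n$.
\end{Thm}

(One can see the reason as follows. Over $\mathbb F_p$, the dual spectral sequence converges to the cohomology of the realization of the simplicial $E_\infty$-algebra $C^*(X^\bullet)$. The operation $P^0$ vanishes in negative degrees on any $E_\infty$-algebra. It comes from a natural self-map of the underlying spectrum, which is the identity on cochains of spaces and hence on their realizations.)

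Let $\cK$ be the Kontsevich operad in dimension two \cite{Sinha}. It is an operad of $O(2)$-spaces equivalent to $D_2$, and $\cK\sd SO(2)$ is equivalent to $fD_2$ \cite{knots}. With their points of arity zero included, $\cK$, $\cK\sd SO(2)$ and $\cK\sd O(2)$ have a strictly associative unital product, and so they are cosimplicial spaces. The spectral sequence of the Hochschild complex of their chains is that of Theorem \ref{goodwillie} without the column $n=0$, which splits off.

Choose a surjective quasi-isomorphism from a cofibrant planar operad $M$ to the positive arity part of $C_*(\cK\sd SO(2))$. Lift the product to a multiplication $\mu$ on $M$, and choose a quasi-isomorphism $M\to C_*(F_2)$.

\begin{lem}\label{pages}
With these choices:
\begin{enumerate}
\item $E^2(M)\neq0$;
\item $E^2_{1,t}(M)=0$ for all $t$, and $E^\infty(M)=0$;
\item the composite $M\to C_*(F_2)\subset C_*(F'_2)$ induces an isomorphism on $E^2$.
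\end{enumerate}
\end{lem}

\begin{proof}
Let $\cA_n=H^*(fD_2(n))=\Lambda(\theta_1,\dots,\theta_n)\otimes H^*(D_2(n))$, where the second factor is generated by the Arnold classes $\omega_{ab}$, and put $\cA_0=\K$. This is a simplicial graded algebra, and $E^2_{n,t}(M)$ is dual to $\pi_n\cA^t$ for $n\geq1$. The normalized complex is spanned by the monomials which involve every index. For $t=2$ it has dimensions $3,5,3$ in arities $2,3,4$, and is zero elsewhere. Its Euler characteristic is non-zero, which proves (1).

We use the following observation twice. Let $\Lambda$ be an augmented simplicial algebra with $\pi_*\Lambda=\K$, and let $X$ be a simplicial $\Lambda$-module. Then the inclusion of $X$ in the levelwise bar construction $\mathrm{Bar}(\K,\Lambda,X)$ is a quasi-isomorphism of total complexes. Indeed, $\overline\Lambda{}^{\otimes i}\otimes X$ is acyclic for $i\geq1$ by the Eilenberg--Zilber theorem.

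The normalized complex of $\cA^1$ has basis $\omega_{12},\theta_1$, and its differential sends $\omega_{12}$ to $\pm\theta_1$. So $\cA^1$ is simplicially contractible, and so are its positive exterior powers. Apply the observation to $\Lambda=\Lambda(\cA^1)$ and $X=\cA$. For $n\geq1$ we have
\[
\Tor_i^{\Lambda_n}(\K,\cA_n)=\Tor_i^{\Lambda(\omega_{ab})}\bigl(\K,H^*(D_2(n))\bigr).
\]
The top degree of $H^*(D_2(n))$ is $n-1$, so by the Koszul resolution this group lies in internal degrees $t\leq i+n-1$. It contributes to total degree $n+i>t$. Hence $E^2_{n,t}(M)=0$ for $t\geq n\geq1$. Also $E^2_{1,0}(M)=0$, because $d^1$ sends the identity to the product, up to sign. Together with Theorem \ref{goodwillie} this proves (2).

For (3), take $X=H^*(\cK\sd O(2))$ and $\Lambda=X^0$. Then $\Lambda_n=(\K\times\K)^{\otimes n}$ is the bar construction of the semisimple algebra $\K\times\K$, so $\pi_*\Lambda=\K$. Each $\Lambda_n$ is semisimple, so $\mathrm{Bar}(\K,\Lambda_n,X_n)$ resolves $\K\otimes_{\Lambda_n}X_n=\cA_n$. Thus $X\to\cA$ is a quasi-isomorphism, which is dual to (3).
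\end{proof}

\begin{prop}\label{evencase}
For even $k\geq2$ and $\K$ of positive characteristic, the planar operad $C_*(fD_k;\K)$ is not formal.
\end{prop}

\begin{proof}
Let $O=C_*(F_2')((u))$ and let $\phi:M\to O$ be the evident morphism. By Lemma \ref{pages}(3), $\phi$ identifies $E^s(O)$ with $E^s(M)[u^{\pm1}]$ for all $s\geq2$. By Lemma \ref{pages}(2), $\g(O,\phi\mu)$ is acyclic and $E^2_{1,0}(O)=0$.

Suppose that $C_*(fD_k;\K)$ is formal as a planar operad. Then $\phi$ factors through a formal planar operad. For $k=2$ this is $C_*(F_2)$. For $k\geq4$ it is $B$, by Lemma \ref{section} and Proposition \ref{Bformal}. Proposition \ref{collapse} now gives $E^2(M)=E^\infty(M)$, contrary to Lemma \ref{pages}(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unframed}]
Let $O$ be the positive arity part of $C_*(\cK)$. Take a cofibrant replacement of $O$ and lift the product to it. The group $H^1(\g(O,\mu))$ corresponds to $t-n=-2$, so it vanishes by Theorem \ref{goodwillie}. As before, $E^2_{1,0}(O)=0$. If $O$ were formal, Proposition \ref{collapse} would give $E^2=E^\infty$. But the bracket is a $d^1$-cycle by the Leibniz rule, and it is not a boundary since $\cK(1)$ is a point. Hence $E^2_{2,1}\neq0$, while $E^\infty_{2,1}=0$ by Theorem \ref{goodwillie}.
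\end{proof}

Extending scalars in Proposition \ref{positive} gives the implication $(4)\Rightarrow(1)$ of Theorem \ref{main}. Propositions \ref{oddcase} and \ref{evencase} give $(3)\Rightarrow(4)$, which completes its proof.

\end{document}
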